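\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{qu}[rem]{Open question}
\newtheorem{ex}[rem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Ys}{\mathcal{Y}}
\newcommand{\co}{c_0^{\downarrow}}
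\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Growth-fragmentations without moment assumptions]{Ornstein-Uhlenbeck type growth-fragmentations and branching L\'evy processes without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particle systems that have the branching property and the Ornstein-Uhlenbeck scaling property with index $\theta$. The case $\theta=0$ is that of branching L\'evy processes. No moment is assumed to be finite. For $\theta\ge0$, we prove that every such c\`adl\`ag system has a representation of L\'evy-Khintchine type. For every $\theta<0$, we construct one that does not. When particles have no positive jumps and $\theta\geq 0$, we find a necessary and sufficient condition on the characteristics for the absence of local explosion. Together, these results determine all homogeneous and inward Ornstein-Uhlenbeck type growth-fragmentations with no positive jumps.

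\medskip
\noindent\textsc{R\'esum\'e.} Nous \'etudions, sans hypoth\`ese de moment, les syst\`emes de particules qui poss\`edent la propri\'et\'e de branchement et la propri\'et\'e d'\'echelle d'Ornstein-Uhlenbeck d'indice $\theta$. Pour $\theta\ge0$, nous en donnons une repr\'esentation de type L\'evy-Khintchine et, en l'absence de sauts positifs, un crit\`ere exact de non-explosion locale. La repr\'esentation est en d\'efaut pour tout $\theta<0$.
\end{abstract}

\subjclass[2020]{60G51, 60J80}
\keywords{growth-fragmentation, branching L\'evy process, Ornstein-Uhlenbeck type process, L\'evy-Khintchine representation, local explosion}

\maketitle

\section{Introduction}

Growth-fragmentation processes model the sizes of particles that grow or shrink and occasionally split, with no interaction between them. The homogeneous ones were built by Bertoin \cite{B:CF}; on the logarithmic scale they are branching L\'evy processes \cite{BM}. Shi \cite{Shi} extended the construction by letting the logarithm of each size follow an \emph{Ornstein-Uhlenbeck (OU) type process}
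\begin{equation}\label{eq:OU}
Z(t)=\e^{-\theta t}Z(0)+\int_0^t\e^{-\theta(t-s)}\,\dd\xi(s),\qquad t\ge0,
\end{equation}
where $\xi$ is a L\'evy process. The cases $\theta>0$, $\theta=0$ and $\theta<0$ are called \emph{inward}, \emph{homogeneous} and \emph{outward}. The ranked sizes form a c\`adl\`ag Markov process $\mathbf X$ in the space $\co$ of non-increasing null sequences with the uniform distance. It has two structural properties.
\begin{enumerate}[label=(\textbf{P\arabic*}),leftmargin=3em]
\item\label{P1} (Branching property) Started from $(x_1,x_2,\ldots)$, the process is the ranked superposition of independent processes started from single particles of sizes $x_1,x_2,\ldots$
\item\label{P2} (OU property) If $\mathbf X$ starts from one particle of size $1$, then $(x^{\exp(-\theta t)}\mathbf X(t))_{t\ge0}$ is distributed as the process started from one particle of size $x$.
\end{enumerate}

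Two basic questions are raised in \cite[Remarks~3.3 and~2.3]{Shi}. Which processes have these two properties? And which splitting mechanisms can be prescribed without causing \emph{local explosion}, that is, infinitely many particles above a fixed size? For L\'evy processes, the corresponding questions are settled by the L\'evy-Khintchine formula and the condition $\int(1\wedge x^2)\Lambda(\dd x)<\infty$. For homogeneous pure fragmentations they are settled in \cite{B:HF,Berestycki}.

For growth-fragmentations, the existing theory rests on first moments. Suppose that a particle of size $x$ is replaced by particles of sizes $x\e^{r_1}\ge x\e^{r_2}\ge\cdots$ at rate $\mu(\dd\rr)$. The constructions in \cite{B:CF,BM,Shi} all require
\begin{equation}\label{eq:moment}
\int\sum_{i\ge2}\e^{qr_i}\,\mu(\dd\rr)<\infty\qquad\text{for some }q\ge0 .
\end{equation}
For $\theta=0$, Bertoin and Mallein \cite{BM} answered the first question for systems such that $\EE[\sum_iX_i(1)^q]<\infty$ for some $q\geq0$. (They start from a single infinitely ramified law rather than from a process, and in this respect their theorem is not contained in ours.) However, nothing in \ref{P1} and \ref{P2} provides a moment. In the present work we treat both questions without assuming one.

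Our first main result (Theorem~\ref{thm:rep}) is a representation of L\'evy-Khintchine type. If $\theta\ge0$, then every c\`adl\`ag $\co$-valued Markov process with properties \ref{P1} and \ref{P2} is the exponential of an OU type branching Markov process, built from a Gaussian coefficient, a drift and a measure $\mu$. This confirms the guess made in \cite{Shi} in the inward case, and it removes the moment assumption in the homogeneous case. The difficulty is to show that the infinitely many very small particles have no collective effect on the large ones. In the outward case they can have one: for every $\theta<0$ the guess is false (Theorem~\ref{thm:out}), because particles may emerge continuously from size zero.

Our second main result (Theorem~\ref{thm:crit}) is a necessary and sufficient condition for the absence of local explosion, for $\theta\ge0$ and for every $\mu$ under which no fragment is larger than its parent. As in \cite{BertoinGnedin}, the total mass may increase at a split. The condition compares two deterministic quantities. One is the number of particles that can be produced above a given size, which is computed from the truncated means of $\mu$. The other is the large deviation cost for one particle to grow back from that size. Combining the two theorems, we obtain all the processes with properties \ref{P1} and \ref{P2}, index $\theta\geq0$ and no positive jumps (Corollary~\ref{cor:class}). Under a mild tail condition the criterion becomes a series test (Proposition~\ref{prop:test}). It shows that \eqref{eq:moment} is far from necessary, and that the sum of two non-explosive splitting mechanisms can be explosive.

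The criterion contains the classical explosion test for Markov branching processes \cite{Harris,Doney}. It should also be compared with the work on explosion of age-dependent and Crump-Mode-Jagers processes \cite{Sevastyanov,Vatutin,ADGO,Komjathy,AKMS}, where explosion is due to an infinite line of descent of finite length. When the motion has unbounded variation, a second mechanism appears here: ever more numerous and ever smaller particles return to a macroscopic size. Local explosion of a different nature, caused by size-dependent rates, occurs in self-similar growth-fragmentations \cite{BertoinStephenson}.

Several tools come from earlier work. Time discretization and the removal of small children are used as in \cite{B:CF,BM}. Explosion is proved by thinning the genealogy in a way that depends on the generation, as in \cite{Komjathy,AKMS}; a sufficient condition of Vatutin recalled in \cite{ADGO} is in the same spirit. The outward example is reminiscent of the spontaneous generation of mass found in \cite{BertoinWatson} for self-similar growth-fragmentation equations.

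Section~\ref{sec:model} defines OU type branching Markov processes with general characteristics and proves the estimate that replaces first moments. Section~\ref{sec:rep} contains the representation theorem and the outward counterexample. Section~\ref{sec:crit} establishes the criterion for local explosion. Section~\ref{sec:test} derives the series test and discusses examples.

\section{OU type branching Markov processes}\label{sec:model}

\subsection{The model with general characteristics}

We work on the logarithmic scale. Let $\Rd$ be the space of non-increasing sequences $\rr=(r_1,r_2,\ldots)$ in $[-\infty,\infty)$ that tend to $-\infty$. We identify such a sequence with the multiset of its finite entries. The exponential maps $\Rd$ onto $\co$, and the resulting topology on $\Rd$ is that of entrywise convergence. The sets
\[
V_{\varepsilon,\ell}:=\{\rr\in\Rd:\ |r_1|<\varepsilon,\ r_2<-\ell\}
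\]
form a base of neighborhoods of $\oo:=(0,-\infty,-\infty,\ldots)$. A measure $\mu$ on $\Rd\setminus\{\oo\}$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\int(1\wedge r_1^2)\,\mu(\dd\rr)<\infty\qquad\text{and}\qquad\mu(r_2>-\ell)<\infty\quad\text{for every }\ell>0 .
\end{equation}

Fix $\sigma\ge0$, $c,\theta\in\R$ and an admissible $\mu$. A \emph{noise} consists of a Brownian motion and an independent Poisson point process of \emph{atoms} $(s,\rr)$ with intensity $\dd s\,\mu(\dd\rr)$. It determines a L\'evy process $\xi$ with Gaussian coefficient $\sigma$, drift $c$ and jumps $r_1$, which are compensated when $|r_1|<1$.

\begin{dfn}\label{dfn:Z}
An ancestor $\emptyset$ is born at time $0$ at position $0$. Each individual $u$ has its own independent noise, with L\'evy process $\xi_u$. After its birth time $b_u$, its position solves $\dd z_u=-\theta z_u\,\dd t+\dd\xi_u$. Each of its atoms $(s,\rr)$ with $s>b_u$ produces a child at $z_u(s-)+r_i$, for every $i\ge2$ such that $r_i>-\infty$. Let $\Zs(t)$ be the multiset of the finite positions at time $t$. We call $\Zs$ the \emph{OU type branching Markov process} with characteristics $(\sigma,c,\mu,\theta)$.

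The process is \emph{non-explosive} if almost surely, for all $t,w\ge0$, only finitely many individuals visit $(-w,\infty)$ during $[0,t]$.
\end{dfn}

This is the construction by cells of \cite{B:M}. Up to a change of drift, it yields the processes of \cite{B:CF,BM,Shi} under the assumptions made there. An atom with $r_1=-\infty$ sends the individual to $-\infty$ for ever. By convention it continues to have children, also located at $-\infty$, so that the genealogy does not depend on the positions.

We label a child by the integer part of $r_2$, the chronological rank of its atom among those with this integer part, and the index $i$. Individuals are then indexed by a fixed countable set. The birth times are stopping times of the usual augmentation $(\F_t)$ of the filtration generated by all the noises. The subfamilies of the children, seen from their birth times, are independent copies of the whole genealogy.

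On the logarithmic scale, the Markov property together with \ref{P1} and \ref{P2} reads as follows.

\begin{dfn}\label{dfn:Y}
A \emph{$\theta$-branching process} is a c\`adl\`ag $\Rd$-valued process $\Ys=(Y_1,Y_2,\ldots)$ with $\Ys(0)=\oo$ and the following property. For all $s,t\ge0$, conditionally on $(\Ys(r),r\le s)$,
\begin{equation}\label{eq:branch}
\Ys(s+t)\quad\text{has the law of}\quad\biguplus_{x\in\Ys(s)}\big(\e^{-\theta t}x+\Ys^x(t)\big),
\end{equation}
where the $\Ys^x$ are independent copies of $\Ys$, one for each particle.
\end{dfn}

By construction, $\Zs$ always satisfies \eqref{eq:branch} as a process of countable multisets. If $\Zs$ is non-explosive, then its exponential is a locally uniform limit of finite c\`adl\`ag systems. Hence a non-explosive $\Zs$ is a $\theta$-branching process.

\subsection{Persistence of particles}

A particle stays close to the deterministic flow with a probability that is bounded below. The next lemma uses this to compare what happens during $[0,t]$ with what is seen at time $t$.

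\begin{lem}[Persistence]\label{lem:pers}
Fix $t,C>0$ and suppose that the ancestor stays in $[-C,C]$ during $[0,t]$ with probability $p>0$. For each individual $u$, let $\tau_u\ge b_u$ be a stopping time. Let $a_u\in[0,\eta]$ be $\F_{\tau_u}$-measurable, with $a_u=0$ unless $\tau_u\le t$ and $z_u(\tau_u)>-\infty$. Set
\[
E_u:=\big\{|z_u(\tau_u+s)-\e^{-\theta s}z_u(\tau_u)|\le C\text{ for all }s\le t\big\}.
\]
Then for every $a>0$ with $a\ge\eta$,
\[
\PP\Big(\sum_ua_u>a\Big)\le\PP\Big(\sum_ua_u\one_{E_u}\ge\frac{pa}2\Big)+\frac{8\eta}{p^2a}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may consider finitely many labels. Order them by $\tau_u$, breaking ties by a fixed rule. Put $a'_u:=a_u$ if the total weight of the labels before $u$ is at most $a$, and $a'_u:=0$ otherwise. Then $a'_u$ is $\F_{\tau_u}$-measurable and $\sum a'_u\le2a$. Moreover $\sum a'_u>a$ whenever $\sum a_u>a$.

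For $u\ne v$, the event $E_v$ has conditional probability $p$ given $\F_{\tau_v}$ and the whole noise of $u$. Splitting according to $\tau_u\le\tau_v$ or $\tau_v<\tau_u$, we see that the variables $a'_u(\one_{E_u}-p)$ are orthogonal. The second moment of their sum is thus at most $2a\eta$, and Chebyshev's inequality gives the claim.
\end{proof}

The proof only uses that the noises are independent and have stationary independent increments. It therefore also applies to the discrete-time systems of Section~\ref{sec:rep}.

\begin{cor}\label{cor:fixed}
If $\PP(\Zs(t)\in\Rd)=1$ for arbitrarily large $t$, then $\Zs$ is non-explosive.
\end{cor}

\begin{proof}
Take such a $t$, and $C$ large enough that $p>0$. Let $\tau_u$ be the entrance time of $u$ into $(-w,\infty)$ and $a_u:=\one_{\{\tau_u\le t\}}$. When $a_u\one_{E_u}=1$ we have $z_u(t)\ge-w\e^{|\theta|t}-C$, so $\sum a_u\one_{E_u}<\infty$ almost surely. Let $a\to\infty$ in Lemma~\ref{lem:pers}.
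\end{proof}

\section{Processes with the branching and OU properties}\label{sec:rep}

\subsection{A representation for the inward and homogeneous cases}

\begin{thm}\label{thm:rep}
Let $\theta\ge0$. A process is a $\theta$-branching process if and only if it has the law of a non-explosive OU type branching Markov process with characteristics $(\sigma,c,\mu,\theta)$, for some $\sigma\ge0$, some $c\in\R$ and some admissible $\mu$.
\end{thm}

One implication has already been observed. For the other, fix $\theta\ge0$ and a $\theta$-branching process $\Ys$. Throughout, $\delta$ is a negative power of $2$ and $P_\delta$ is the law of $\Ys(\delta)$.

In the \emph{$\delta$-skeleton}, a particle at $x$ is replaced after time $\delta$ by particles at $\e^{-\theta\delta}x+r_i$, $i\ge1$, where the \emph{step} $\rr$ is drawn independently from $P_\delta$. By \eqref{eq:branch}, the successive configurations have the law of $(\Ys(n\delta))_{n\geq 0}$, and we denote them in the same way. We regard the particle corresponding to $r_1$ as the same individual as its parent, and the others as newborn children. Let $\rr^1,\rr^2,\ldots$ be the steps of the ancestor, and $S_n=\e^{-\theta\delta}S_{n-1}+r_1^n$ its positions.

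We first check that, for a short time, the only visible particle is the ancestor.

\begin{lem}\label{lem:anc}
For $0<\varepsilon\le1/4$ and $\ell\ge1$, let $\zeta$ be the first $n$ such that $|S_n|\ge\varepsilon$, or an individual other than the ancestor lies in $[-\ell,\infty)$ at time $n\delta$. Then
\[
\lim_{t\downarrow0}\,\limsup_{\delta\to0}\,\PP(\zeta\le t/\delta)=0.
\]
\end{lem}

\begin{proof}
Write $V=V_{\varepsilon,\ell}$ and condition on the first $n$ steps of the system, on the event $\{\zeta>n\}$. Let $F:=\{S_{n+1}<-\ell\}$. Let $F'$ be the event that some particle other than the ancestor has offspring in $[-\ell,\infty)$ at the next step. These events are conditionally independent. For small $\delta$, the event $F$ has conditional probability at most $1/2$, because $Y_1(\delta)\to0$.

If $\zeta=n+1$ and $\Ys((n+1)\delta)\in V$, then $F\cap F'$ occurs. This event is no more likely than $F^c\cap F'$, on which $\Ys((n+1)\delta)\notin V$. Hence
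\[
\PP(\zeta=n+1)\le2\,\PP\big(\zeta>n,\ \Ys((n+1)\delta)\notin V\big).
\]
The events on the right are disjoint, so $\PP(\zeta\le t/\delta)\le2\PP(\Ys(s)\notin V\text{ for some }s\le t)$. This tends to $0$ with $t$, by right-continuity.
\end{proof}

We may therefore fix a dyadic $t_0>0$ such that, for all small $\delta$,
\begin{equation}\label{eq:t0}
\PP\big(|S_n|\le1\text{ for all }n\le t_0/\delta\big)\ge1/2 .
\end{equation}
Define the \emph{$(k,\ell)$-subsystem} by keeping the individuals of generation at most $k$ for which every birth on the ancestral line has displacement $r_i>-\ell$. Its configuration at time $t$ is denoted by $\Ys_\delta^{k,\ell}(t)$ for the skeleton, and by $\Zs^{k,\ell}(t)$ for the process of Definition~\ref{dfn:Z}.

\begin{lem}\label{lem:char}
There exist $\sigma$, $c$, an admissible $\mu$, and a sequence $\delta\to0$ along which $\Ys_\delta^{k,\ell}(t)$ converges in law to $\Zs^{k,\ell}(t)$, for every $k$, every dyadic $t$ and every $\ell\geq1$ outside a countable set.
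\end{lem}

\begin{proof}
We establish three bounds on $\mu_\delta:=\delta^{-1}P_\delta$.

First, on the event $\{\zeta>t/\delta\}$ of Lemma~\ref{lem:anc}, the first $t/\delta$ steps of the ancestor lie in $V_{2\varepsilon,\ell-1}$. For some dyadic $t>0$ and all small $\delta$, this event has probability at least $1/2$. As the steps are independent, $\limsup_\delta\mu_\delta(V^c)<\infty$ for every neighborhood $V$ of $\oo$.

Second, $\sum_{j\le n}r_1^j=S_n+(1-\e^{-\theta\delta})\sum_{j<n}S_j$. So for some dyadic $t>0$ and all small $\delta$, the random walk with increments $r_1^j\one_{\{|r_1^j|\le1\}}$ stays in $[-1/2,1/2]$ for $t/\delta$ steps with probability at least $1/2$. Kolmogorov's converse maximal inequality, applied to the symmetrized walk, bounds its variance at step $t/\delta$. Chebyshev's inequality then bounds its mean. Thus $\int_{|r_1|\le1}r_1\,\dd\mu_\delta$ and $\int_{|r_1|\le1}r_1^2\,\dd\mu_\delta$ stay bounded as $\delta\to0$.

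Third, fix $\ell$ and $\eta<1/4$, and let $B:=\{r_1>R\text{ or }r_R>-\ell\}$ for an integer $R$. Let $\zeta'$ be the first $n$ such that $|S_n|>1$ or $\rr^n\in B$. If $\zeta'\le t_0/\delta$ and $\rr^{\zeta'}\in B$, then at some time up to $t_0$ there is a particle above $R-1$, or there are $R$ particles above $-\ell-1$. A c\`adl\`ag path has relatively compact range on $[0,t_0]$, so for large $R$ this has probability at most $\eta$, uniformly in $\delta$. By \eqref{eq:t0},
\[
\eta\ge\sum_{n=1}^{t_0/\delta}\PP(\zeta'\ge n)P_\delta(B)\ge t_0\big(\tfrac12-\eta\big)\mu_\delta(B).
\]
Consequently the measures $\mu_\delta$ are tight outside every neighborhood of $\oo$.

Choose a sequence along which $\mu_\delta$ converges weakly to a measure $\mu$ outside every neighborhood of $\oo$ with $\mu$-null boundary. We may also assume that $\int\chi(r_1)\dd\mu_\delta$ and $\int\chi(r_1)^2\dd\mu_\delta$ converge, for a continuous truncation function $\chi$ with compact support. The measure $\mu$ is admissible by Fatou's lemma, and the two limits determine $c$ and $\sigma$ in the usual way.

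Take $\ell$ such that $\mu(r_i=-\ell\text{ for some }i)=0$, and $\varepsilon$ such that $V=V_{\varepsilon,\ell}$ has $\mu$-null boundary. The steps of an individual that fall in $V^c$ form a marked Bernoulli process. It converges to a Poisson point process with finite intensity $\mu|_{V^c}$. The first entries of the other steps form an independent random walk. By the functional limit theorem for triangular arrays \cite[Chapters~15 and~16]{Kallenberg}, this walk converges to the L\'evy process obtained from $\xi$ by deleting the jumps due to $V^c$.

By Skorokhod's representation and the continuity of the map \eqref{eq:OU}, the following converge jointly for one individual: the number of its retained children, their birth times and birth positions, and its own position at time $t$. This remains true when its own birth time and position converge. Induction on the generation completes the proof.
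\end{proof}

The next lemma is the main step. It is here that the sign of $\theta$ is essential.

\begin{lem}\label{lem:dust}
For every dyadic $t\le t_0$ and every $w\ge0$,
\[
\lim_{k,\ell\to\infty}\,\limsup_{\delta\to0}\,\PP\big(\Ys(t)\text{ and }\Ys_\delta^{k,\ell}(t)\text{ differ on }[-w,\infty)\big)=0 .
\]
\end{lem}

\begin{proof}
The function
\[
\varphi(x):=\PP\big(\e^{-\theta t}x+Y_1(t)\ge-w-1\big)
\]
is non-decreasing and tends to $0$ at $-\infty$. Since $\Ys(2t)$ has finitely many points in $[-w-2,\infty)$, property \eqref{eq:branch} and the second Borel-Cantelli lemma give
\begin{equation}\label{eq:sumphi}
\sum_{z\in\Ys(t)}\varphi(z+1)<\infty\qquad\text{almost surely.}
\end{equation}
Let $s\le t$ be a multiple of $\delta$. By \eqref{eq:t0}, an individual in $[-w,\infty)$ lies in $[-w-1,\infty)$ a time $s$ later with probability at least $1/2$. Therefore
\begin{equation}\label{eq:wait}
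\PP\big(\e^{-\theta(t-s)}x+Y_1(t-s)\ge-w\big)\le2\varphi(x).
\end{equation}

Fix $R>w$ and stop each ancestral path of the skeleton when it first enters $(-\infty,-R)$. If the path of $u$ is stopped during its own life at a time $\tau_u\le t$, set $a_u:=\varphi(z_u(\tau_u))\le\varphi(-R)$. Otherwise set $a_u:=0$. Let $F_R$ be the event that some particle in $[-w,\infty)$ at time $t$ has an ancestral path that has visited $(-\infty,-R)$. By the branching property at this stopping line and \eqref{eq:wait},
\[
\PP(F_R)\le\EE\Big[1\wedge2\sum_ua_u\Big].
\]
We apply Lemma~\ref{lem:pers} with $C=1$ and $p\ge1/2$. Suppose that $a_u>0$ and that $E_u$ occurs. Since $\theta\ge0$ and $z_u(\tau_u)<-R$, we have $z_u(\tau_u)-1\le z_u(t)\le1-\e^{-\theta t}R$. Thus
\[
\sum_ua_u\one_{E_u}\le\sum_{z\in\Ys(t),\ z\le1-\e^{-\theta t}R}\varphi(z+1).
\]
The law of the right-hand side does not depend on $\delta$, and by \eqref{eq:sumphi} it tends to $0$ as $R\to\infty$. Since also $\varphi(-R)\to0$, Lemma~\ref{lem:pers} shows that $\sum a_u\to0$ in probability, uniformly over small $\delta$. Hence $\lim_R\limsup_\delta\PP(F_R)=0$.

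The probability that some particle exceeds $R$ by time $t$ is at most $\PP(\sup_{s\le t}Y_1(s)>R)$, which also tends to $0$. It remains to consider the particles whose ancestral path stays in $[-R,R]$. They belong to the $(k,\ell)$-subsystem provided that $\ell>2R$ and that at most $k$ individuals are born in $[-R,\infty)$ by time $t$. By Lemma~\ref{lem:pers} with $\tau_u=b_u$ and unit weights on these individuals, the latter condition fails with probability at most
\[
\PP\big(\Ys(t)\text{ has at least }k/4\text{ points in }[-R-1,\infty)\big)+32/k .
\]
Let $k,\ell\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $\Zs$ have the characteristics given by Lemma~\ref{lem:char}. Let $t\le t_0$ be dyadic, and let $f\ge0$ be continuous with support bounded from below. The multisets $\Zs^{k,\ell}(t)$ increase to $\Zs(t)$, so Lemmas~\ref{lem:char} and~\ref{lem:dust} give
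\[
\EE\Big[\exp\Big(-\sum_{z\in\Ys(t)}f(z)\Big)\Big]=\EE\Big[\exp\Big(-\sum_{z\in\Zs(t)}f(z)\Big)\Big].
\]
Replacing $f$ by $\varepsilon f$ and letting $\varepsilon\to0$ shows that $\Zs(t)\in\Rd$ almost surely. The identity then says that $\Zs(t)$ has the law of $\Ys(t)$. Both processes satisfy \eqref{eq:branch}, so they have the same finite-dimensional distributions at all dyadic times. By Corollary~\ref{cor:fixed}, $\Zs$ is non-explosive. It is therefore c\`adl\`ag, and has the law of $\Ys$.
\end{proof}

\subsection{A counterexample for the outward case}

\begin{thm}\label{thm:out}
For every $\theta<0$, there is a $\theta$-branching process whose law is not that of any OU type branching Markov process.
\end{thm}

\begin{proof}
By a linear change of time, assume that $\theta=-1$. Let $Z$ be given by \eqref{eq:OU}, where $\xi$ jumps upwards at rate $1$ by standard exponential amounts. Then $\e^{-t}Z(t)$ is non-decreasing. When $Z(0)=0$, we have $\EE[\e^{qZ(s)}]=(1-q)/(1-q\e^s)$ for $0\le q<\e^{-s}$. Define measures $\pi_t$ on $\R$ by
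\[
\pi_t\big((x,\infty)\big):=(1-\e^{-t})\exp(-\e^{-t}x),\qquad t>0.
\]
The formula for the exponential moment, with $q=\e^{-(t+s)}$, shows that the semigroup of $Z$ at time $s$ maps $\pi_t$ to $\pi_{t+s}$. So there is a $\sigma$-finite measure $\mathbf n$ on c\`adl\`ag paths $\omega:(0,\infty)\to\R$ which is Markovian with this semigroup and has marginals $\pi_t$. (Apply Kolmogorov's extension theorem on each of the sets $\{j\le\omega(1)<j+1\}$, which have finite measure.) It has two useful properties.
\begin{itemize}
\item Since $\mathbf n(\e^{-t}\omega(t)>x)=(1-\e^{-t})\e^{-x}$, we have $\omega(0+)=-\infty$ almost everywhere.
\item Adding the function $t\mapsto\e^tx$ to $\omega$ maps $\mathbf n$ to $\e^x\mathbf n$.
\end{itemize}

Let an ancestor move as $Z$, started from $0$. Given its trajectory $z$, each individual has children according to a Poisson point process with intensity $\e^{z(s)}\dd s\,\mathbf n(\dd\omega)$. The child $(s,\omega)$ is at $\omega(t-s)$ at time $t>s$. Let $\Ys(t)$ be the multiset of positions. At a fixed time, the individuals already born continue as independent OU type processes. By the second property of $\mathbf n$, adding $\e^tx$ to the trajectory of an individual has the same effect, in law, as adding it to the trajectories of its whole family. Hence \eqref{eq:branch} holds.

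We next prove that only finitely many individuals visit $(-w,\infty)$ during $[0,T]$, for $w\geq0$. Fix $H\ge1$. Call an individual \emph{high} once $\e^{-t}z(t)>H$, and suppress all births from high individuals. Let $f_j(t)$ be $\exp(-H\e^t)$ times the expected sum of $\e^{z(t)}$ over the remaining individuals of generation $j$ that are not high. We have
\[
\int_{-\infty}^{H\e^t}\e^x\,\pi_{t-s}(\dd x)=\e^{-(t-s)}\exp(H\e^t-H\e^s),
\]
so $f_{j+1}(t)\le\int_0^tf_j(s)\dd s$. For $t\le T$ we also have $f_0(t)\le\varepsilon_H:=\EE[1\wedge\exp(\e^{-T}Z(T)-H)]$, which tends to $0$ as $H\to\infty$. Thus $\sum_jf_j\le\varepsilon_H\e^T$ on $[0,T]$. For $t\le T$, the expected number of remaining individuals, other than the ancestor, such that $\e^{-t}z(t)>x$ is then at most
\begin{equation}\label{eq:count}
\varepsilon_H\e^T\int_0^t(1-\e^{-(t-s)})\exp\big((H-x)\e^s\big)\,\dd s .
\end{equation}
Take $t=T$. With $x=H$, we see that the probability of any suppression before time $T$ tends to $0$ as $H\to\infty$. With $x=-w$, we obtain the required finiteness. Each individual has a c\`adl\`ag size $\e^{z}$, so $\Ys$ is a $(-1)$-branching process.

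Finally, \eqref{eq:count} is $O(t^2)$ as $t\to0$, and the ancestor is high at time $t$ with probability at most $t\e^{-H}+t^2$. Since $H$ is arbitrary,
\[
\PP(Y_2(t)>-w)=o(t)\qquad\text{as }t\to0,\text{ for every }w\geq 0.
\]
For an OU type branching Markov process with $\mu(r_2>2-w)>0$, the same probability is at least a positive multiple of $t$ for small $t$. So a representation of $\Ys$ would have $\mu(r_2>-\infty)=0$, and hence at most one particle. But $\Ys(t)$ has infinitely many particles for $t>0$, because the measures $\pi_s$ are infinite.
\end{proof}

\section{A criterion for local explosion}\label{sec:crit}

Throughout Sections~\ref{sec:crit} and~\ref{sec:test}, $\mu$ is admissible and $\mu(r_1>0)=0$.

\subsection{Statement of the criterion}

The motion enters through
\[
\Psi(q):=\frac12\sigma^2q^2+\int_{\{r_1>-1\}}(\e^{qr_1}-1-qr_1)\,\mu(\dd\rr),\qquad\Psi^*(y):=\sup_{q\ge0}\big(qy-\Psi(q)\big)\in[0,\infty].
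\]
The function $\Psi$ is the Laplace exponent of the martingale $\xi^0$ obtained from $\xi$ by removing the drift and the jumps of size at least $1$. The ratio $\Psi(q)/q^2$ is bounded and non-increasing. It follows that, for some $c_0>0$,
\begin{equation}\label{eq:Psi}
\Psi^*(y)\ge c_0y^2\qquad\text{and}\qquad\Psi^*(ay)\ge a^2\Psi^*(y),\qquad y\ge0,\ a\ge1 .
\end{equation}

The branching enters through the truncated means
\[
m(\ell,n):=\int\big(K_\ell(\rr)\wedge n\big)\,\mu(\dd\rr)<\infty,\qquad\text{where }K_\ell(\rr):=\#\{i\ge2:\ r_i\ge-\ell\}.
\]

\begin{dfn}
A \emph{chain} consists of integers $0\le x_0<x_1<\cdots<x_k$, called \emph{levels}, and real numbers $\ell_1,\ldots,\ell_k\ge0$, where $k\ge0$. Its \emph{duration} and its \emph{depth} are respectively
\[
\sum_{j=1}^k\frac{2^{x_j-x_{j-1}}}{m(\ell_j,2^{x_j})}\qquad\text{and}\qquad\sum_{j=1}^k\ell_j .
\]
Let $h_x(t,y)\in[x,\infty]$ be the supremum of the last level $x_k$, over all chains with $x_0=x$, duration at most $t$ and depth at most $y$. We write $h:=h_0$.
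\end{dfn}

Informally, the $j$-th term of the duration is the time that $2^{x_{j-1}}$ particles need to produce $2^{x_j}$ children within distance $\ell_j$.

\begin{thm}\label{thm:crit}
Let $\theta\ge0$. The OU type branching Markov process with characteristics $(\sigma,c,\mu,\theta)$ is non-explosive if and only if
\begin{equation}\label{eq:crit}
\text{for every }T>0,\qquad h(T,Ty)<\Psi^*(y)\quad\text{for all sufficiently large }y .
\end{equation}
For $\theta<0$, condition \eqref{eq:crit} is still sufficient.
\end{thm}

\begin{cor}\label{cor:class}
Let $\theta\ge0$. The $\theta$-branching processes whose largest particle never jumps upwards are exactly the OU type branching Markov processes of index $\theta$ whose characteristics satisfy \eqref{eq:adm}, $\mu(r_1>0)=0$ and \eqref{eq:crit}.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:rep} and~\ref{thm:crit}, it suffices to show that the largest particle of a non-explosive $\Zs$ has no upward jump if and only if $\mu(r_1>0)=0$. Sufficiency is clear. Conversely, the ancestor is the largest particle until a strictly positive stopping time. If $\mu(r_1>0)>0$, then by the compensation formula it jumps upwards no later than this time with positive probability.
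\end{proof}

\begin{rem}
If $\xi$ has bounded variation, then $\Psi^*(y)=\infty$ for large $y$, and \eqref{eq:crit} says that $h$ is finite everywhere. If children are always born at the position of their mother, then $m$ does not depend on $\ell$. Replacing a step of a chain by unit steps then at most doubles its duration, so \eqref{eq:crit} becomes $\sum_x1/m(0,2^x)=\infty$. This is the classical test \cite{Harris,Doney}.
\end{rem}

Raising all the levels of a chain by the same amount does not increase its duration. Chains can therefore be concatenated: for every integer $x'\geq0$,
\begin{equation}\label{eq:concat}
h_x(t,y)\ge x'\quad\Longrightarrow\quad h_x(t+t',y+y')\ge h_{x'}(t',y').
\end{equation}

\subsection{The number of individuals above a given depth}

The \emph{depth} $D_u$ of an individual is the sum of $|r_i|$ over the births on its ancestral line. Set
\[
N(t,y):=\#\{u:\ b_u\le t,\ D_u\le y\}.
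\]
This quantity ignores the motion. We shall bound it for all $y$ simultaneously. Let $A:=2^{12}$.

\begin{prop}\label{prop:count}
For every $T>0$,
\[
\PP\Big(N(T,y)\le2^{h_x(AT+1,\,Ay)}\text{ for all }y\ge0\Big)\longrightarrow1
\]
as $x\to\infty$ along the powers of $2$.
\end{prop}

We first discard a set of atoms with small measure. The argument is in the spirit of Borel's growth lemma for monotone functions. Put $t_x:=4\cdot2^{-x/2}$, so that $\sum_{a\ge x}2^{-a/2}\le t_x$.

\begin{lem}\label{lem:env}
For every integer $x\ge0$, there is a set $G_x\subset\Rd$ such that $\mu(G_x^c)\le2t_x$ and
\[
K_\ell(\rr)\le2^{h_x(t_x,4\ell)+1}\qquad\text{for all }\rr\in G_x\text{ and all }\ell\ge0 .
\]
\end{lem}

\begin{proof}
Call a step from level $a$ to level $b>a$ with depth $\ell$ \emph{quick} if $\mu(K_\ell\ge2^b)\ge2^{-a/2}$. Its duration is then at most $2^{-a/2}$. Let $F(\ell)$ be the supremum of the levels reached from $x$ by chains of quick steps with total depth at most $\ell$. Then $x\le F(\ell)\le h_x(t_x,\ell)$. Moreover
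\begin{equation}\label{eq:quick}
\mu\big(K_\ell\ge2^{F(2\ell)+1}\big)\le2^{-F(\ell)/2}.
\end{equation}
Indeed, the set is empty if $F(2\ell)=\infty$. Otherwise, a violation of \eqref{eq:quick} would give a quick step of depth $\ell$ from $F(\ell)$ to $F(2\ell)+1$, contradicting the definition of $F(2\ell)$.

For each integer $a\geq x$ such that the interval $I_a:=\{\ell:F(\ell)=a\}$ is not empty, let $\ell_a:=\sup I_a$ and discard two sets. The first is the increasing union of the sets $\{K_\ell\ge2^{a+1}\}$ over $\ell\in I_a$ with $2\ell<\ell_a$; note that $F(2\ell)=a$ for these $\ell$. The second, if $\ell_a<\infty$, is $\{K_{\ell_a}\ge2^{F(2\ell_a)+1}\}$. By \eqref{eq:quick}, each has measure at most $2^{-a/2}$. Let $G_x$ be what remains.

Let $\rr\in G_x$ and $\ell\in I_a$. If $2\ell<\ell_a$, then $K_\ell<2^{a+1}$. Otherwise $\ell\le\ell_a\le2\ell$ and $K_\ell\le K_{\ell_a}<2^{F(2\ell_a)+1}$. In both cases $K_\ell\le2^{F(4\ell)+1}$, and this bound is trivial when $F(\ell)=\infty$.
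\end{proof}

We call $u$ a \emph{$G$-descendant} of $v$ if $u=v$, or if $u$ descends from $v$ through births whose atoms all lie in $G$.

\begin{lem}\label{lem:lin}
Let $\lambda$ be a power of $2$. Suppose that $t\ge2t_x$ and $h_x(t,y)<\lambda$. Then the expected number of $G_x$-descendants $u$ of the ancestor with $b_u\le t/A$ and $D_u\le y/A$ is at most $2^{40\lambda/A}$.
\end{lem}

\begin{proof}
Let $x':=h_x(t/2,y/2)$. By Lemma~\ref{lem:env}, $K_{y/8}\le2^{x'+1}$ on $G_x$. For $g\in\{1,2,4,\ldots,\lambda\}$, put $\ell_g:=gy/(8\lambda)$. Consider the chain from $x'$ made of $\lambda/g$ steps, each rising by $g$ and having depth $\ell_g$. It has depth $y/8$ and ends at a level at least $\lambda$. By \eqref{eq:concat} its duration exceeds $t/2$. Hence
\[
\int_{G_x}K_{\ell_g}\,\dd\mu\le m(\ell_g,2^{x'+1})\le\frac{2\lambda}t\cdot\frac{2^g}g .
\]
Let $q:=32\lambda/y$, or $q:=0$ if $y=0$. If $g\geq2$ and $\ell_{g/2}<|r_i|\le\ell_g$, then $2^{qr_i}\le2^{-2g}$. Therefore
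\[
\beta:=\int_{G_x}\ \sum_{i\ge2,\ |r_i|\le y/8}2^{qr_i}\,\mu(\dd\rr)\le\frac{2\lambda}t\Big(2+\sum_{g\ge2}\frac{2^{-g}}g\Big)\le\frac{5\lambda}t .
\]
The expected sum of $2^{-qD_u}$ over the individuals of the statement that belong to generation $n$ is at most $(\beta t/A)^n/n!$. Their expected total number is thus at most $2^{qy/A}\e^{\beta t/A}\le2^{40\lambda/A}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $x=2^{k_0}$ with $k_0$ large, and consider only individuals born by time $T$. The \emph{rank} of $u$ is the smallest $k\ge k_0$ such that
\[
h_x(Ab_u+1-2^{-k},\,AD_u)<2^{k+1},
\]
and it is infinite if there is no such $k$. The rank does not decrease along lines of descent.

If $v$ has rank $j$, then $h_x(Ab_v+1-2^{1-j},AD_v)\ge2^j$. This also holds for $j=k_0$, since $h_x\ge x$. So by \eqref{eq:concat}, every descendant $u$ of $v$ with finite rank $k\geq j$ satisfies
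\[
h_{2^j}\big(A(b_u-b_v)+2^{-j},\,A(D_u-D_v)\big)<2^{k+1}.
\]
Let $t$ be the smallest multiple of $2^{-j}$ that exceeds $A(b_u-b_v)$. Then $t\ge2^{-j}\ge2t_{2^j}$ and $h_{2^j}(t,A(D_u-D_v))<2^{k+1}$. There are at most $AT2^j+1$ possible values of $t$. For each of them, we apply Lemma~\ref{lem:lin} and let $y$ exhaust the interval $\{y:h_{2^j}(t,y)<2^{k+1}\}$. Given the history up to the birth of $v$, the expected number of its $G_{2^j}$-descendants of rank $k$ is therefore at most
\begin{equation}\label{eq:Bk}
(AT2^k+1)\,2^{80\cdot2^k/A}\le B_k:=2^{2^k/32}.
\end{equation}

Call an individual of finite rank \emph{regular} if, at each birth on its ancestral line, the atom lies in $G_{2^j}$, where $j$ is the rank of the mother. Let $e_k$ be the expected number of regular individuals of rank at most $k$, with $e_{k_0-1}:=0$. A regular individual of rank $k$ is a $G_{2^k}$-descendant of the first individual of rank $k$ on its ancestral line. The latter is $\emptyset$, or a regular child of a regular individual of smaller rank. Using \eqref{eq:Bk} twice, we get
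\[
e_k\le e_{k-1}+(1+e_{k-1}B_k)B_k .
\]
By induction, $e_k\le2^{2^k/4}$ for all $k\ge k_0$.

The probability that, for some $k$, a regular individual of rank $k$ has an atom outside $G_{2^k}$ by time $T$ is at most $\sum_{k\ge k_0}8Te_k2^{-2^k/2}$. The probability that, for some $k$, more than $2^{2^k}$ regular individuals have rank at most $k$ is at most $\sum_{k\ge k_0}e_k2^{-2^k}$. Both sums tend to $0$ as $k_0\to\infty$.

Outside these two events, every individual of finite rank is regular. Given $y$ such that $h_x(AT+1,Ay)$ is finite, choose $k\ge k_0$ with $2^k\le h_x(AT+1,Ay)<2^{k+1}$. All individuals counted by $N(T,y)$ have rank at most $k$, so $N(T,y)\le2^{2^k}$.
\end{proof}

\subsection{Sufficiency of the criterion}

Here $\theta$ is arbitrary. Fix $T\ge1$ and let $\gamma:=\e^{|\theta|T}$. Consider an individual $u$ with ancestral line $\emptyset=u_0,\ldots,u_n=u$ and birth times $0=b_0<\cdots<b_n\le T$, and set $b_{n+1}:=T$. Paste together the increments of $\xi_{u_j}$ on the open intervals $(b_j,b_{j+1})$. Let $M_u$ be the supremum over $[0,T]$ of the process \eqref{eq:OU} driven by the pasted path and started from $0$. Then
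\begin{equation}\label{eq:pos}
\sup_{b_u\le t\le T}z_u(t)\le M_u-D_u/\gamma .
\end{equation}
The motion and the genealogy are driven by the same atoms, and $N(T,y)$ may have infinite mean. The following inequality serves as a union bound.

\begin{lem}\label{lem:palm}
Suppose that $N:=N(T,y)$ is almost surely finite. For all $\rho\in(0,1)$ and $z>0$,
\[
\EE\Big[\rho^N\,\#\{u:\ b_u\le T,\ D_u\le y,\ M_u\ge z\}\Big]\le\PP(M_\emptyset\ge z)\,\frac{\EE[N\rho^N]}{\EE[\rho^N]}.
\]
\end{lem}

\begin{proof}
Apply Mecke's formula \cite[Theorem~4.1]{LP} successively to $u_0,\ldots,u_{n-1}$. The expectation of a sum over the individuals of generation $n$ counted by $N$ becomes an integral over the birth times $b_1,\ldots,b_n$, the corresponding atoms and the indices of the chosen children. The integrand is an expectation $\widehat\EE$, under which the individuals $u_j$ have independent ordinary noises with these atoms added.Under $\widehat\EE$, write $N=N_1+N_2$. Here $N_1$ counts the individuals that descend from the atoms of $u_j$ in $(b_j,b_{j+1})$, for $0\le j\le n$, and $N_2$ counts all the others. The pair $(M_u,N_1)$ and the variable $N_2$ depend on disjoint parts of the noises, so they are independent. The pasted noise is an ordinary noise. Hence $M_u$ has the law of $M_\emptyset$. Also $N_1$ is stochastically smaller than $N$ is under $\PP$, because the added births can only increase the depths. Thus
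\[
\widehat\EE\big[\rho^N\one_{\{M_u\ge z\}}\big]\le\widehat\EE[\rho^{N_2}]\,\PP(M_\emptyset\ge z)\qquad\text{and}\qquad\widehat\EE[\rho^N]\ge\widehat\EE[\rho^{N_2}]\,\EE[\rho^N].
\]
Combine these two bounds, integrate and sum over $n$. The terms $\widehat\EE[\rho^N]$ add up to $\EE[N\rho^N]$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:crit}]
We may assume that $\mu(r_2>-\infty)>0$. Then every level $x$ can be reached from $0$ in one step of finite duration and depth. Let $\varepsilon:=1/(12\gamma^3T)$. By \eqref{eq:concat} and \eqref{eq:crit}, for each $x$ we have $h_x(AT+1,Ay)<\Psi^*(\varepsilon y)$ for all large $y$. Proposition~\ref{prop:count} then shows that, almost surely, $N(T,y)$ is finite for all $y$ and
\begin{equation}\label{eq:Ny}
N(T,y)\le n_y:=2^{\Psi^*(\varepsilon y)}\qquad\text{for all large }y .
\end{equation}

The jumps of $\xi-\xi^0$ are negative. So for large $z$, the event $\{M_\emptyset\ge z\}$ implies that $\sup_{t\le T}\int_0^t\e^{\theta s}\dd\xi^0(s)\ge z/(2\gamma)$. By Doob's inequality, its probability is at most
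\[
\inf_{q\ge0}\exp\Big(-\frac{qz}{2\gamma}+T\Psi(\gamma q)\Big)=\exp\Big(-T\Psi^*\Big(\frac z{2\gamma^2T}\Big)\Big).
\]
With \eqref{eq:Psi}, we obtain $\PP(M_\emptyset\ge y/(3\gamma))\le\exp(-4\Psi^*(\varepsilon y))$ for large $y$.

Let $F_y$ be the event that $N(T,y)\le n_y$ and that $M_u\ge y/(3\gamma)$ for some $u$ counted by $N(T,y)$. If $y$ is large and $n_y=\infty$, then $\PP(F_y)=0$ by Lemma~\ref{lem:palm}. If $n_y<\infty$, we apply that lemma with $\rho=\e^{-1/n_y}$. Then $N\rho^N\le n_y$, and $\EE[\rho^N]\ge1/4$ for large $y$ by \eqref{eq:Ny}. Hence
\[
\PP(F_y)\le4\e\,n_y\exp\big(-4\Psi^*(\varepsilon y)\big)\le4\e\exp(-3c_0\varepsilon^2y^2).
\]
Apply the Borel-Cantelli lemma along the powers of $2$, and use \eqref{eq:Ny} and \eqref{eq:pos}. Almost surely, for every large power $y$ of $2$, the individuals with $y/2<D_u\le y$ stay below $-y/(6\gamma)$ up to time $T$. Since only finitely many individuals born by time $T$ have depth below a given bound, the process is non-explosive.
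\end{proof}

\subsection{Necessity of the criterion}

We now suppose that $\theta\ge0$. The first lemma realizes a chain inside the genealogy.

\begin{lem}\label{lem:low}
For every $T>0$, there are $p,C>0$ with the following property. Consider a chain from $0$ to $x_k$ with duration at most $T$ and depth at most $y$. Let $E$ be a property of an individual that depends only on its noise seen from its birth time and on an auxiliary independent coin, and that has probability at least $2^{-x_k}$. Then, with probability at least $p$, some individual with property $E$ is born by time $4T$ in $[-y-C,\infty)$.
\end{lem}

\begin{proof}
Let $d_j$ be the duration of the $j$-th step. Call an individual \emph{$k$-good} if it has property $E$. Recursively, call an atom \emph{$j$-successful} if it produces a $j$-good child with displacement $r_i\ge-\ell_j$. Call an individual \emph{$(j-1)$-good} if it has a $j$-successful atom by age $4d_j$.

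Suppose that an individual is $j$-good with probability $p_j\ge2^{-x_j-1}$. Then $j$-successful atoms occur at the finite rate
\[
\int\big(1-(1-p_j)^{K_{\ell_j}}\big)\dd\mu\ge\frac12\int\big(1\wedge p_jK_{\ell_j}\big)\dd\mu\ge\frac{m(\ell_j,2^{x_j})}{4\cdot2^{x_j}}=\frac{2^{-x_{j-1}}}{4d_j}.
\]
So $p_{j-1}\ge1-\exp(-2^{-x_{j-1}})\ge2^{-x_{j-1}-1}$. By induction, the ancestor is $0$-good with probability at least $1/2$. Condition on this event. Starting from $u_0=\emptyset$, let $u_j$ be the first suitable child in the first $j$-successful atom of $u_{j-1}$, and let $s_j\le4d_j$ be the age of $u_{j-1}$ at that time.

It remains to control the motion. By the marking theorem, the successful and unsuccessful atoms of $u_{j-1}$ are independent Poisson processes before the conditioning. The conditioning and the choice of $u_j$ involve only the successful ones. Build a L\'evy process $\tilde\xi_j$ from the Brownian motion and the unsuccessful atoms of $u_{j-1}$, together with a fresh unconditioned copy of the successful atoms. Then $\tilde\xi_1,\ldots,\tilde\xi_k$ are independent copies of $\xi$, independent of $(s_1,\ldots,s_k)$. Before age $s_j$, the process $\tilde\xi_j$ differs from the true L\'evy process of $u_{j-1}$ only by additional non-positive jumps.

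Pasting the $\tilde\xi_j$ and using $\theta\ge0$, we find that $u_k$ is born at a position at least $\tilde Z(s_1+\cdots+s_k)-y$, where $\tilde Z$ has the law of $z_\emptyset$. Choose $C$ such that $p:=\frac12\PP(\inf_{s\le4T}z_\emptyset(s)\ge-C)$ is positive.
\end{proof}

\begin{lem}\label{lem:climb}
Suppose that $\Psi^*$ is finite everywhere. For every $a>0$, there is an integer $n$ such that
\[
\PP\Big(\int_0^n\e^{\theta s}\dd\xi(s)\ge ay\Big)\ge2^{-\Psi^*(y)}\qquad\text{for all large }y .
\]
\end{lem}

\begin{proof}
Let $W:=\int_0^1\e^{\theta s}\dd\xi^0(s)$ and $L(q):=\log\EE[\e^{qW}]=\int_0^1\Psi(q\e^{\theta s})\dd s$. Then $\Psi(q)\le L(q)\le\e^{2\theta}\Psi(q)$ and $L(2q)\le4L(q)$. The Paley-Zygmund inequality gives
\[
\PP\big(qW\ge L(q)-\log2\big)\ge\tfrac14\e^{-2L(q)}.
\]
By assumption, $\Psi(q)/q$ increases continuously from $0$ to $\infty$. For $z>0$, choose $q>0$ such that $\Psi(q)=2qz$. Then $\Psi(q)=4qz-\Psi(q)\le\Psi^*(4z)$, and $q\to\infty$ as $z\to\infty$. Independently of $W$, the process $\xi$ has no jump of size at least $1$ during $[0,1]$ with positive probability. Hence, for large $z$,
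\[
\PP\Big(\int_0^1\e^{\theta s}\dd\xi(s)\ge z\Big)\ge\exp\big(-3\e^{2\theta}\Psi^*(4z)\big).
\]
Apply this with $z=ay/n$ on $n$ consecutive unit intervals, where $n\ge4a$. By \eqref{eq:Psi} and since $\theta\geq0$, the probability in the statement is at least $\exp(-48\e^{2\theta}a^2\Psi^*(y)/n)$. It suffices to take $n$ large.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:crit}]
Suppose that for some $T$ we have $h(T,Ty)\ge\Psi^*(y)$ for arbitrarily large $y$. Let $p$ and $C$ be given by Lemma~\ref{lem:low}.

Assume first that $\Psi^*(y)=\infty$ for one of these $y$. Then there are chains from $0$ with duration at most $T$, depth at most $Ty$ and arbitrarily large last level $x_k$. Let $Q$ be the number of individuals born by time $4T$ in $[-Ty-C,\infty)$. Taking for $E$ the success of a coin with probability $2^{-x_k}$, we get $\EE[1-(1-2^{-x_k})^Q]\ge p$. Letting $x_k\to\infty$ yields $\PP(Q=\infty)\ge p$.

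Otherwise $\Psi^*$ is finite everywhere. Take for $E$ the event of Lemma~\ref{lem:climb} with $a=T+1$. For arbitrarily large $y$, with probability at least $p$, an individual with this property is born by time $4T$ in $[-Ty-C,\infty)$. At age $n$, its position is at least $\e^{-\theta n}(y-C)$. So with probability at least $p$, the positions are unbounded from above during $[0,4T+n]$. This is impossible for a non-explosive process.
\end{proof}

\begin{qu}
Theorem~\ref{thm:rep} allows positive jumps, but for them we do not have an explicit criterion for non-explosion. In the outward case we only prove that \eqref{eq:crit} is sufficient, and we do not describe all $\theta$-branching processes. Is the emission of particles from size zero, as in Theorem~\ref{thm:out}, the only additional mechanism?
\end{qu}

\section{A series test and examples}\label{sec:test}

\subsection{The series test}

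For $y\ge1$ and an integer $x\ge1$, define a truncated version of the integral in \eqref{eq:moment} by
\[
\kappa_y(\lambda,x):=\int\Big(2^x\wedge\sum_{i\ge2,\ r_i\ge-y}\e^{\lambda r_i/y}\Big)\mu(\dd\rr),\qquad\lambda\geq0.
\]
It is finite, continuous and non-increasing in $\lambda$. Let $\alpha_y(x)$ be the smallest $\lambda\ge1$ such that $\kappa_y(\lambda,x)\le\lambda$. This is non-decreasing in $x$, and plays the role of a Malthusian exponent for a population of size $2^x$. Let $K_\infty(\rr):=\#\{i\geq2:r_i>-\infty\}$.

\begin{prop}\label{prop:test}
Condition \eqref{eq:crit} holds if
\begin{equation}\label{eq:series}
\lim_{y\to\infty}\ \sum_{1\le x\le\Psi^*(\varepsilon y)}\frac1{\alpha_y(x)}=\infty\qquad\text{for every }\varepsilon>0 .
\end{equation}
If $\mu(K_\infty>n)=O(n^{-\beta})$ as $n\to\infty$ for some $\beta>0$, then \eqref{eq:crit} and \eqref{eq:series} are equivalent.
\end{prop}

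\begin{proof}
Consider a step from level $x$ to level $x+g$, with duration $t$ and depth $\ell\le y$. For $1\le i\le g$ and $\lambda=\alpha_y(x+i)$, we have
\[
m(\ell,2^{x+g})\le\max(\e^{\lambda\ell/y},2^{g-i})\,\kappa_y(\lambda,x+i)\le\lambda\max(\e^{\lambda\ell/y},2^{g-i}).
\]
So either $\lambda\ell/y\ge g/4$, or $t\ge2^{i/2}/\lambda$. Summing over $i$ gives $\sum_{i=1}^g1/\alpha_y(x+i)\le4\ell/y+3t$. If $h(T,y)\ge\Psi^*(y/T)$, then the sum in \eqref{eq:series} with $\varepsilon=1/T$ is therefore at most $4+3T$. This proves the first claim.

For the converse, suppose that for some $\varepsilon$ the sum in \eqref{eq:series} is at most $J$ for arbitrarily large $y$. Then $\mu(r_2>-\infty)>0$. Fix such a $y$ and write $\alpha=\alpha_y$. Define the \emph{cost} of a step or chain as its duration plus its depth divided by $y$. Constants below do not depend on $y$. It suffices to reach each finite height $X\le\Psi^*(\varepsilon y)$ from $0$ at a cost at most $C(1+J)$.

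From each level $x\ge1$ we construct a step with some rise $g\geq 1$ and cost at most $C\min(1,g/\alpha(x))$. If $\alpha(x)\le2$, we take a unit step with a fixed depth $\ell_0$ such that $m(\ell_0,1)>0$. We use the same step from level $0$. Otherwise let $\lambda:=\alpha(x)/2$, so that $\kappa_y(\lambda,x)>\lambda>1$. Let $n$ range over the numbers $1,2,4,\ldots$ smaller than $2\lambda$, and put $\ell_n:=y\min(1,n/\lambda)$. The inner sum in $\kappa_y$ is at most $2\sum_n\e^{-n/2}K_{\ell_n}$. Since $\sum_n1/n\le2$, some $n$ satisfies
\begin{equation}\label{eq:n}
\int\big(2^x\wedge\e^{-n/2}K_{\ell_n}\big)\dd\mu\ge\frac\lambda{4n}.
\end{equation}
Take the step with depth $\ell_n$ and rise $g:=\lceil n/(2\log2)\rceil\in[n/2,n]$. By \eqref{eq:n}, its cost is at most $9n/\lambda$, as required.

By the tail assumption, there is an integer $L\geq1$ such that $n>Lx$ implies $2^x\mu(K_\infty>\e^{n/4})\le1/(8n)$ and $\e^{n/8}\ge8n$. In that case \eqref{eq:n} gives $\mu(K_{\ell_n}\ge1)\ge\lambda\e^{n/4}/(8n)$. Then $\kappa_y(\lambda/8,1)\ge\lambda$, whence $\alpha(1)\ge\lambda/8$. So each of our steps satisfies $x+g\le(L+1)x$ or $\alpha(x)\le16\alpha(1)$.

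Follow these steps from $0$ until a level at least $X$ is reached. Set aside the first step, the last step, and the step (if any) with $\alpha(x)\le16\alpha(1)<\alpha(x+g)$. These have bounded cost. For every other step,
\[
\alpha\big(\lceil z/(L+1)\rceil\big)\le16\alpha(x)\qquad\text{for all integers }x<z\le x+g .
\]
The total cost of those steps is thus at most $C\sum_{1\le z\le X}1/\alpha(\lceil z/(L+1)\rceil)\le C(L+1)J$.
\end{proof}

Under the moment condition \eqref{eq:moment}, we have $\alpha_y(x)=O(y)$ uniformly in $x$. By \eqref{eq:Psi}, the sum in \eqref{eq:series} then grows at least linearly. We thus recover the absence of local explosion for the processes of \cite{B:CF,Shi}.

\subsection{Examples}

In the following examples $\theta\ge0$ and $\sigma>0$, so that $\Psi^*(y)\asymp y^2$. The tail assumption of Proposition~\ref{prop:test} holds in each of them.

\begin{ex}[Many very small fragments]
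Let $a>1$, and let the atoms $(0,-\ell,-\infty,\ldots)$ occur with intensity $\exp(\ell^a)\dd\ell$ on $(0,\infty)$. Then \eqref{eq:moment} fails for every $q$. We have $\kappa_y(\lambda,x)=\int_0^y\exp(\ell^a-\lambda\ell/y)\dd\ell$, so $\alpha_y(x)\asymp y^a$. The process is non-explosive if and only if $a<2$.
\end{ex}

\begin{ex}[A threshold beyond the classical test]
At rate $1$, let a particle stay in place and produce $K$ children at displacement $-1$. Suppose that $\EE[K\wedge n]\asymp\exp((\log n)^b)$, where $0<b<1$. By the classical test, the total number of particles explodes for every $b$. With $q=\lambda/y$, we have $\kappa_y(\lambda,x)\asymp\exp((x\log2+q)^b-q)$. Hence, for some constants $c_1,c_2>0$,
\[
c_1\min\big(yx^b,\exp(c_1x^b)\big)\le\alpha_y(x)\le c_2\,yx^b .
\]
The sum in \eqref{eq:series} therefore lies between constant multiples of $y^{1-2b}$ and of $1+y^{1-2b}$. So there is no local explosion if and only if $b<1/2$. If instead $\sigma=0$, then $\Psi^*\equiv\infty$ on $(0,\infty)$ and there is no local explosion for any $b$.
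\end{ex}

\begin{ex}[Non-explosion is not preserved by sums]
Let $\mu_0$ be the binary splitting measure that arises in the destruction of an infinite recursive tree \cite{BaurBertoin}; see \cite[Section~5]{Shi}. Under $\mu_0$, we have $\e^{r_1}+\e^{r_2}=1$, and $s=\e^{r_2}$ has intensity $(s^{-2}+(1-s)^{-2})\dd s$ on $(0,1/2]$. Under $\mu_1$, let a particle produce $K$ copies of itself at rate $1$, where $\EE[K\wedge n]\asymp\log n\,\log\log n$ as $n\to\infty$.

For $\mu_0$, $\mu_1$ and $\mu_0+\mu_1$, the exponent $\alpha_y(x)$ is respectively of order
\[
y,\qquad x\log(1+x)\qquad\text{and}\qquad y+x\log(1+x).
\]
The first two mechanisms satisfy \eqref{eq:series}. For the third, the sum is at most a constant multiple of
\[
\sum_{x\le y}\frac1y+\sum_{y<x\le Cy^2}\frac1{x\log x},
\]
which is bounded. Thus $\mu_0$ and $\mu_1$ each define a growth-fragmentation, whereas $\mu_0+\mu_1$ explodes locally.
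\end{ex}

\end{document}
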